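\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\Cat}{\mathrm{Cat}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{\bfseries Odd Jucys-Murphy elements, perfect matchings,
and a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Matsumoto's theorem on the double coset expansion of
monomial symmetric functions in odd-numbered Jucys-Murphy elements.
Comparing the dimensions of two vector spaces shows that the top coefficients
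agree with those of the class expansion in the symmetric group.
Renaming letters shows that every coefficient is a polynomial in $n$.
No representation theory or Jack polynomial is used.

\noindent
\emph{2020 Mathematics Subject Classification:} 05E05, 05A15, 20C08.
\end{abstract}

\section{Introduction}

The Jucys-Murphy elements
$$
J_1=0, \qquad J_t=(1\ t)+(2\ t)+\cdots+(t-1\ t) \quad (t\ge 2)
$$
commute, and by a theorem of Jucys \cite{Jucys} symmetric polynomials in
$J_1,\dots,J_n$ are central in $\bC[S_n]$. A monomial symmetric function
therefore has an expansion
\begin{equation}\label{eq:L}
m_\lambda(J_1,J_2,\dots,J_n)=\sum_{\mu:\,|\mu|+\ell(\mu)\le n}
L^\lambda_\mu(n)\,\mf{c}_\mu(n),
\end{equation}
where $\mf{c}_\mu(n)$ is the class sum of reduced cycle-type $\mu$.
Matsumoto and Novak \cite{MN} evaluated the top coefficients, those with
$|\lambda|=|\mu|$.

In his work on orthogonal matrix integrals, Matsumoto \cite{M} considered the
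parallel expansion
\begin{equation}\label{eq:M}
m_\lambda(J_1,J_3,\dots,J_{2n-1})\cdot P_n=\sum_{\mu:\,|\mu|+\ell(\mu)\le n}
M^\lambda_\mu(n)\,\psi_\mu(n).
\end{equation}
Here $P_n$ is the sum over the hyperoctahedral group $H_n\subset S_{2n}$, and
$\psi_\mu(n)$ is the sum over the double coset of reduced coset-type $\mu$.
His main theorem \cite[Theorem 5.3]{M} says that $M^\lambda_\mu(n)$ is a
polynomial in $n$, is at least $L^\lambda_\mu(n)$, vanishes for
$|\lambda|<|\mu|$, and equals $L^\lambda_\mu(n)$ for $|\lambda|=|\mu|$.

The proof in \cite{M} has two long parts. For the last two statements, the effect
of a transposition on a perfect matching is analyzed in five cases. A
decomposition lemma and a Catalan recurrence then evaluate the sum of the top
coefficients over $\lambda$, and the result is compared with the one in \cite{MN}.
For polynomiality, the left side of \eqref{eq:M} is expanded in zonal spherical
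functions by means of Young's idempotents, and the theory of shifted Jack
functions is applied.

Later work offers other routes. Aker and Can \cite{AC} (see also the corrigendum
\cite{CO}) built a Farahat-Higman ring for $(S_{2n},H_n)$ and identified its
graded ring with that of the symmetric groups. Tout \cite{Tout} proved a
polynomiality property of the structure constants using an algebra of partial
bijections. Do{\l}\k{e}ga and F\'eray \cite{DF} treated an arbitrary Jack
parameter through Kerov polynomials. These approaches pass through the structure
constants of the whole algebra. For complete symmetric functions, F\'eray
\cite{Feray} found elementary recurrences.

Our purpose is to prove the full theorem directly. Both $L^\lambda_\mu(n)$ and
$M^\lambda_\mu(n)$ count words in transpositions, and the words of the first kind
are the words of the second kind that involve only odd letters. We show that a
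shortest word cannot involve an even letter. The reason is that $k$ linear
equations lower a dimension by at most $k$ (Lemma \ref{lem:key}). Thus the top
coefficients agree without either being computed, and no cases arise.
Polynomiality follows by deleting the pairs of letters that a word does not use.
To be self-contained, we also derive the formula of \cite{MN} for the common top
coefficient. The spherical expansion and the Jack deformation in \cite{M} are
separate results, which we neither use nor reprove.

Several ingredients are borrowed. Proposition \ref{prop:Hecke} is due to
Zinn-Justin \cite{ZJ} and Matsumoto \cite{M}, and our proof condenses the one in
\cite{M}. The description by words and the embedding by odd letters, and hence the
proof of the inequality, are from \cite[\S 6.1]{M}. Permutations appear as
bipartite matchings already in Goulden and Jackson \cite{GJ}. Our dimension count
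is modelled on Carter's argument for the length of a product of reflections
\cite{Carter}; we do not know of an earlier use of it for this problem. Sorting by
support goes back to Farahat and Higman \cite{FH} and to Ivanov and Kerov
\cite{IK}, and F\'eray \cite{Feray} applied it to symmetric functions of
$J_1,\dots,J_n$. Lemma \ref{lem:interval} is a form of the enumeration in
\cite{GM,MN}.

Section 2 fixes notation. Section 3 shows that the expansion \eqref{eq:M} exists.
The theorems are stated in Section 4 and proved in Section 5, and Section 6 gives
two examples.

\section{Preparations}

\subsection{Partitions and permutations}

For partitions and symmetric functions we follow \cite[Chapter I]{Mac}. In
particular $|\lambda|$, $\ell(\lambda)$ and $m_i(\lambda)$ are the size, the
length and the number of parts equal to $i$. We put $[n]=\{1,\dots,n\}$ and
compose permutations from right to left.

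The \emph{reduced cycle-type} of $\pi\in S_n$ is obtained by subtracting $1$ from
each cycle length. Call $\pi$ an \emph{interval permutation} if each of its cycles
has the form $(p\ \ p+1\ \cdots\ q)$ with $p\le q$. For $n\ge|\mu|+\ell(\mu)$, let
$\pi_\mu\in S_n$ be the interval permutation whose cycle lengths, from left to
right, are $\mu_1+1,\dots,\mu_{\ell(\mu)}+1,1,\dots,1$.

\subsection{Perfect matchings}\label{subsec:PM}

The group $S_{2n}$ acts transitively on the set $\mcal{M}(2n)$ of perfect
matchings of $[2n]$, and $H_n$ is the stabilizer of
$$
\mf{e}=\mf{e}_n=\{D_1,\dots,D_n\},\qquad D_i=\{2i-1,2i\}.
$$
Hence, with $P_n=\sum_{\zeta\in H_n}\zeta$, we have an isomorphism of left
$S_{2n}$-modules
\begin{equation}\label{eq:iso}
\bC[S_{2n}]P_n\longrightarrow\bC\mcal{M}(2n),\qquad
\sigma P_n\longmapsto\sigma\mf{e}.
\end{equation}

Let $\Gamma(\mf{m})$ be the multigraph on $[2n]$ whose edges are the blocks of
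$\mf{e}$ and the blocks of $\mf{m}$. It is a disjoint union of cycles of even
length, and we write $\nu(\mf{m})$ for their number. If the lengths are
$2(\mu_1+1)\ge 2(\mu_2+1)\ge\cdots$, then $\mu$ is the \emph{reduced coset-type}
of $\mf{m}$, and
$$
\nu(\mf{m})=n-|\mu|.
$$
The permutations $\sigma$ for which $\sigma\mf{e}$ has reduced coset-type $\mu$
form one double coset of $H_n$ \cite[VII (2.1)]{Mac}. Their sum $\psi_\mu(n)$
corresponds under \eqref{eq:iso} to the sum of all matchings of this type.

A matching is \emph{bipartite} if each block has one odd and one even letter.
Embed $S_n$ in $S_{2n}$ by $\hat\pi(2i-1)=2\pi(i)-1$ and $\hat\pi(2i)=2i$. The
matching
$$
\hat\pi\mf{e}=\bigl\{\{2\pi(i)-1,\,2i\}\bigm| i\in[n]\bigr\}
$$
is bipartite and determines $\pi$. It joins $D_i$ to $D_{\pi(i)}$, so its reduced
coset-type is the reduced cycle-type of $\pi$. We put
$\mf{m}_\mu=\hat\pi_\mu\mf{e}$.

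\section{Existence of the expansion}

\begin{prop}[\cite{ZJ,M}]\label{prop:Hecke}
For every symmetric function $F$, the element $F(J_1,J_3,\dots,J_{2n-1})P_n$ is a
linear combination of the $\psi_\mu(n)$.
\end{prop}

\begin{proof}
We first show by induction on $n$ that
\begin{equation}\label{eq:gen}
\prod_{i=1}^n(z+J_{2i-1})\,\mf{e}=\sum_{\mf{m}\in\mcal{M}(2n)}z^{\nu(\mf{m})}\,\mf{m}.
\end{equation}
This is clear for $n=1$. For $\mf{n}\in\mcal{M}(2n-2)$ put
$\mf{n}^+=\mf{n}\cup\{D_n\}$. Every matching of $[2n]$ is uniquely of the form
$\mf{n}^+$ or $(s\ \ 2n-1)\mf{n}^+$, where $s\le 2n-2$ is the partner of $2n$. In
the first case $\Gamma(\mf{n})$ gains one cycle. In the second, the block
$\{s',s\}$ of $\mf{n}$ is replaced by the path $s',2n-1,2n,s$, and the number of
cycles is unchanged. So multiplication by $z+J_{2n-1}$ gives the induction step.

Let $E=e_k(J_1,J_3,\dots,J_{2n-1})$. Since $\nu$ is $H_n$-invariant,
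\eqref{eq:gen} shows that $H_n$ fixes $E\mf{e}$. Hence $P_nEP_n=|H_n|EP_n$ by
\eqref{eq:iso}. The anti-automorphism $\sigma\mapsto\sigma^{-1}$ fixes $E$ and
$P_n$, so also $P_nEP_n=|H_n|P_nE$. Thus $P_n$ commutes with $E$. As the $e_k$
generate the symmetric functions, $P_n$ commutes with
$F(J_1,J_3,\dots,J_{2n-1})$, and their product is $H_n$-invariant on both sides.
\end{proof}

\section{Double coset expansion}

The \emph{refined Catalan number} of a partition $\kappa$ is
$$
\RC(\kappa)=\frac{|\kappa|!}{(|\kappa|-\ell(\kappa)+1)!\,\prod_{i\ge1}m_i(\kappa)!}.
$$
The following are Theorems 5.3 and 5.4 of \cite{M}, with part 1 in a slightly more
precise form.

\begin{thm}\label{thm:main}
Fix partitions $\lambda,\mu$ and put $w=|\mu|+\ell(\mu)$. The following hold for
all positive integers $n\ge w$.
\begin{enumerate}
\item $M^\lambda_\mu(n)$ is a polynomial in $n$. In fact, there are integers
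$b_j\ge0$, independent of $n$, such that
$$
M^\lambda_\mu(n)=\sum_{0\le j\le|\lambda|+\ell(\lambda)-w}b_j\binom{n-w}{j}.
$$
\item $M^\lambda_\mu(n)\ge L^\lambda_\mu(n)$.
\item If $|\lambda|<|\mu|$, then $M^\lambda_\mu(n)=0$.
\item If $|\lambda|=|\mu|$, then $M^\lambda_\mu(n)=L^\lambda_\mu(n)$. The common
value does not depend on $n$ and equals
\begin{equation}\label{eq:value}
\sum\RC(\lambda^{(1)})\cdots\RC(\lambda^{(\ell(\mu))}),
\end{equation}
where the sum runs over all $\lambda^{(i)}\vdash\mu_i$ with
$\lambda^{(1)}\cup\dots\cup\lambda^{(\ell(\mu))}=\lambda$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:complete}
If $\mu\vdash k$ and $n\ge|\mu|+\ell(\mu)$, then the coefficient of $\psi_\mu(n)$
in $h_k(J_1,J_3,\dots,J_{2n-1})P_n$ is $\prod_i\Cat_{\mu_i}$, where
$\Cat_r=\frac1{r+1}\binom{2r}{r}$.
\end{thm}

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:complete}}

\subsection{Proof of part 2}\label{subsec:words}

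A \emph{word of type} $\lambda$ is a sequence of $k=|\lambda|$ transpositions
$\tau_i=(s_i\ t_i)$, with $s_i<t_i$ and $t_1\le\dots\le t_k$, such that the
multiplicities of the values in $(t_1,\dots,t_k)$ are the parts of $\lambda$ in
some order. Put
\begin{align*}
A_n&=\{\text{words of type $\lambda$ in $S_n$}\mid\tau_1\cdots\tau_k=\pi_\mu\},\\
B_n&=\{\text{words of type $\lambda$ in $S_{2n}$}\mid
\text{all $t_i$ are odd and }\tau_1\cdots\tau_k\,\mf{e}=\mf{m}_\mu\}.
\end{align*}
Expand the left sides of \eqref{eq:L} and \eqref{eq:M}, writing the factors of
each monomial in increasing order of index. Taking the coefficient of $\pi_\mu$,
and through \eqref{eq:iso} that of $\mf{m}_\mu$, we get
$$
L^\lambda_\mu(n)=|A_n|,\qquad M^\lambda_\mu(n)=|B_n|.
$$
The map $\pi\mapsto\hat\pi$ is a homomorphism which sends $(s\ t)$ to
$(2s-1\ \ 2t-1)$, and $\hat\pi\mf{e}$ determines $\pi$. Therefore it identifies
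$A_n$ with \emph{the set of words in $B_n$ in which all $s_i$ are odd}. This
proves part 2.

\subsection{Proof of part 3 and of the equality in part 4}

\begin{lem}\label{lem:key}
Let $\sigma=(s_1\ t_1)\cdots(s_k\ t_k)$ be any product of $k$ transpositions in
$S_{2n}$, and let $\mu$ be the reduced coset-type of $\mf{m}=\sigma\mf{e}$. Then
$k\ge|\mu|$. If $k=|\mu|$ and $\mf{m}$ is bipartite, then
$s_i\equiv t_i\pmod 2$ for all $i$.
\end{lem}

\begin{proof}
Let $V$ be the $n$-dimensional space of functions $x\colon[2n]\to\bC$ with
$x(a)+x(b)=0$ for all $\{a,b\}\in\mf{e}$. Consider the subspaces
\begin{align*}
K&=\{x\in V\mid x(s_i)=x(t_i)\text{ for }1\le i\le k\},\\
U&=\{x\in V\mid x(a)+x(b)=0\text{ for all }\{a,b\}\in\mf{m}\}.
\end{align*}
Every $x\in K$ satisfies $x\circ\sigma=x$, so $K\subset U$. The elements of $U$
are the functions that take alternate values $c,-c,c,\dots$ around each cycle of
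$\Gamma(\mf{m})$. These cycles have even length, so there is one free parameter
for each of them. Hence
$$
n-k\le\dim K\le\dim U=n-|\mu|.
$$
If $k=|\mu|$, then $K=U$. If moreover $\mf{m}$ is bipartite, the function
$x(a)=(-1)^a$ lies in $U$ and therefore in $K$. This says that
$(-1)^{s_i}=(-1)^{t_i}$ for all $i$.
\end{proof}

Apply the lemma to the bipartite matching $\mf{m}_\mu$. If $|\lambda|<|\mu|$, then
$B_n$ is empty. If $|\lambda|=|\mu|$, then in every word of $B_n$ all $s_i$ are
odd, and so $|B_n|=|A_n|$ by Subsection \ref{subsec:words}.

\subsection{Proof of part 1}

Say that a word \emph{meets} $D_i$ if one of its transpositions moves a letter of
$D_i$. A word in $B_n$ meets each of $D_1,\dots,D_w$, since these are not blocks of
$\mf{m}_\mu$. Let $b_j$ be the number of words in $B_{w+j}$ that meet all of
$D_1,\dots,D_{w+j}$ (with $S_0$ the trivial group). A word of type $\lambda$
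involves at most $|\lambda|+\ell(\lambda)$ letters, so $b_j=0$ when
$w+j>|\lambda|+\ell(\lambda)$.

Fix a set $I$ with $[w]\subset I\subset[n]$ and $|I|=w+j$, and put
$X=\bigcup_{i\in I}D_i$. Both $\mf{e}$ and $\mf{m}_\mu$ contain every $D_i$ with
$i>w$. So they restrict to matchings of $X$ and agree outside $X$. The increasing
bijection $X\to[2(w+j)]$ preserves parity, and it carries these two restrictions
to the matchings $\mf{e}$ and $\mf{m}_\mu$ of $[2(w+j)]$. Renaming letters by this
bijection, we see that exactly $b_j$ words of $B_n$ meet the $D_i$ with $i\in I$
and no others. There are $\binom{n-w}{j}$ choices of $I$, which proves part 1.

\subsection{Proof of formula \eqref{eq:value} and of Theorem \ref{thm:complete}}

It remains to evaluate $L^\lambda_\mu(n)$ for $|\lambda|=|\mu|$. This concerns
$S_n$ alone, and in \cite{M} the answer is quoted from \cite{MN}. We include a
proof. For a sequence $a=(a_1,\dots,a_n)$ of nonnegative integers, write
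$J^a=J_1^{a_1}\cdots J_n^{a_n}$.

\begin{lem}\label{lem:interval}
Let $\pi\in S_n$ be an interval permutation with $n-k$ cycles, and let
$a_1+\dots+a_n=k$. The coefficient of $\pi$ in $J^a$ is $1$ if every cycle
$(p\ \cdots\ q)$ of $\pi$ satisfies
\begin{equation}\label{eq:ballot}
a_p+\dots+a_i\le i-p\quad(p\le i\le q),\qquad\text{with equality for $i=q$},
\end{equation}
and it is $0$ otherwise.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Let $t$ be the largest index
with $a_t>0$. If $\pi$ moves a letter greater than $t$, the coefficient is $0$.
The condition then fails too, because \eqref{eq:ballot} forces $a_q>0$ when $q>p$.
So we may assume that the cycle containing $t$ is $(p\ \cdots\ t)$.

Write $J^a=J^{a'}J_t$. The required coefficient is the sum, over $s<t$, of the
coefficients of $\pi\cdot(s\ t)$ in $J^{a'}$. For $s<p$, this permutation has
$n-k-1$ cycles and is not a product of $k-1$ transpositions. For $p\le s<t$, it is
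the interval permutation in which $(p\ \cdots\ t)$ is cut into
$(p\ \cdots\ s)(s+1\ \cdots\ t)$, and the induction hypothesis applies.

On the other cycles, the conditions for $a$ and for $a'$ are the same. With
$d_i=i-p-(a_p+\dots+a_i)$, the conditions for $a'$ on the two new cycles read
$$
d_i\ge0\ \ (p\le i<s),\qquad d_s=0,\qquad d_i\ge1\ \ (s<i<t),\qquad d_t=0.
$$
They say that $a$ satisfies \eqref{eq:ballot} on $(p\ \cdots\ t)$ and that $s$ is
the last index before $t$ with $d_s=0$. When \eqref{eq:ballot} holds, such an
index exists, because $a_p=0$ gives $p<t$ and $d_p=0$. So exactly one $s$
contributes if $a$ satisfies \eqref{eq:ballot} on all cycles, and none does
otherwise.
\end{proof}

We count the solutions of \eqref{eq:ballot} on a cycle of length $r+1$ by Raney's
cycle lemma \cite[\S 7.5]{GKP}: \emph{if $r+1$ integers have sum $1$, then exactly
one of their $r+1$ cyclic shifts has all partial sums positive.}
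Condition \eqref{eq:ballot} says that $1-a_p,\dots,1-a_q$ have sum $1$ and positive
partial sums. Hence, in any finite set of sequences $(a_p,\dots,a_q)$ with sum $r$
that is closed under cyclic shifts, the proportion satisfying \eqref{eq:ballot} is
$1/(r+1)$.

For $\kappa\vdash r$, there are $(r+1)\RC(\kappa)$ sequences whose nonzero entries
are the parts of $\kappa$, so $\RC(\kappa)$ of them satisfy \eqref{eq:ballot}. Now
apply Lemma \ref{lem:interval} to $\pi_\mu$ and sum over the monomials $J^a$ of
$m_\lambda(J_1,\dots,J_n)$. Grouping them by the partitions $\lambda^{(i)}$ formed
by the exponents on the successive cycles, we obtain \eqref{eq:value}. This
completes the proof of Theorem \ref{thm:main}.

In all there are $\binom{2r}{r}$ sequences of $r+1$ nonnegative integers with sum
$r$, so $\sum_{\kappa\vdash r}\RC(\kappa)=\Cat_r$. Since
$h_k=\sum_{\lambda\vdash k}m_\lambda$, summing \eqref{eq:value} over
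$\lambda\vdash k$ gives Theorem \ref{thm:complete}.

\section{Examples}

Both values below agree with \cite[\S 9.1]{M}.

\begin{example}
For $\lambda=(2)$ and $\mu=(0)$, the only nonzero $b_j$ is $b_2=2$. It counts the
words $((1\ 3),(1\ 3))$ and $((2\ 3),(2\ 3))$. Hence
$M^{(2)}_{(0)}(n)=2\binom n2$.
\end{example}

\begin{example}
For $\lambda=(2)$ and $\mu=(1)$, the set $B_n$ consists of the single word
$((2\ 3),(1\ 3))$. It involves an even letter, so $M^{(2)}_{(1)}(n)=1$ while
$L^{(2)}_{(1)}(n)=0$. Thus the parity conclusion of Lemma \ref{lem:key} can fail as
soon as $k=|\mu|+1$.
\end{example}

\end{document}
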